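\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Stable rank one and the invariant of an AF algebra]{C*-algebras of stable rank one that have the Elliott invariant of an AF algebra but not real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simple unital AH algebras of stable rank one and real rank one whose Elliott invariant is that of any given infinite dimensional simple unital AF algebra, for instance the CAR algebra. Their radius of comparison can be any number in $(0,\infty]$, and each of their elements is a limit of products of positive elements. In particular, the approximate positive factorization property of Murphy and Phillips does not imply real rank zero for simple C*-algebras.
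\end{abstract}

\maketitle

For a unital C*-algebra $A$, write $P(A)$ for the multiplicative semigroup generated by its positive elements. Following Murphy and Phillips \cite{mur-phil}, we say that $A$ has the approximate positive factorization property (APFP) if $\overline{P(A)}=A$. They proved that a simple direct limit of homogeneous C*-algebras with slow dimension growth can have the APFP only if it has real rank zero, and they found nonsimple algebras with the APFP and nonzero real rank. This left open whether the APFP forces real rank zero in every simple C*-algebra.

Robert \cite[Theorem 1]{robert} has since shown that $A$ has the APFP exactly when it has no nonzero finite dimensional representation, its stable rank is one, $K_1(A)=0$, and the image of $K_0(A)$ is dense in the space $\mathrm{Aff}(T(A))$ of continuous affine functions on the tracial states. The problem is therefore one about the structure of simple C*-algebras of stable rank one. If the K-theory and traces of such an algebra predict real rank zero, must it have real rank zero? The answer is yes for AH algebras with slow dimension growth \cite{BDR} and for exact $\mathcal Z$-stable algebras \cite{rordamZ}. We show that in general it is no, even for an AH algebra with the ordered K-theory and the unique trace of the CAR algebra.

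\begin{theorem}\label{main}
Let $D$ be an infinite dimensional simple unital AF algebra and let $0<\kappa\leq\infty$. There is a simple unital AH algebra $A$, containing $D$ as a unital subalgebra, with the following properties.
\begin{enumerate}[(i)]
\item The inclusion of $D$ in $A$ induces an isomorphism of Elliott invariants.
\item $A$ has stable rank one and the APFP.
\item $A$ has real rank one, and its radius of comparison is $\kappa$.
\end{enumerate}
\end{theorem}

Here is what the terms in the theorem mean.

Our AH algebras are inductive limits of finite direct sums of algebras $M_r(C(X))$, with $X$ a compact polyhedron. The Elliott invariant consists of the ordered $K_0$-group with the class of the unit, the $K_1$-group, the simplex of tracial states, and the pairing of traces with $K_0$.

Stable rank one says that the invertible elements are dense. Real rank zero says that the invertible selfadjoint elements are dense in the selfadjoint ones. By \cite{brown-ped}, an algebra of stable rank one has real rank zero or one, and if $A$ has real rank zero then every hereditary subalgebra of $M_n(A)$ has an approximate unit of projections.

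Traces on $A$ are extended to $M_\infty(A)=\bigcup_n M_n(A)$ by adding up their values on the diagonal entries. For positive $g,h\in M_\infty(A)$, write $g\precsim h$ if $g$ is a limit of elements $zhz^*$, and put $d_\tau(h)=\lim_k\tau(h^{1/k})$. The radius of comparison $\rc(A)$ of a simple unital AH algebra \cite{toms-flat} is the infimum of the $\rho\geq 0$ such that $g\precsim h$ whenever $d_\tau(g)+\rho<d_\tau(h)$ for all $\tau\in T(A)$. It vanishes if $A$ is $\mathcal Z$-stable \cite{rordamZ}.

Theorem \ref{main} thus gives a continuum of pairwise nonisomorphic algebras of stable rank one, none of them $\mathcal Z$-stable, with the invariant of $D$. By \cite{blackadar}, every metrizable Choquet simplex occurs as their trace simplex. The ratio of dimension to matrix size in our inductive system is at most $2\kappa+o(1)$. So slow dimension growth cannot be relaxed to any positive bound on this ratio in the results quoted from \cite{mur-phil} and \cite{BDR}.

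The closest earlier constructions are those of Villadsen and Toms. Villadsen's algebras of the first type \cite{vill1} have stable rank one and perforated $K_0$-group. Toms varied them, using contractible spaces, to obtain algebras that the Elliott invariant fails to classify \cite{toms-annals}, and infinite families told apart by the radius of comparison \cite{toms-family}. These systems have diagonal connecting maps, and such maps cannot produce our examples. Indeed, Niu \cite{niu} showed that a simple unital AH algebra with diagonal maps has strict comparison if it has a unique trace or, more generally, if $K_0$ separates its traces. Villadsen's algebras of the second type \cite{vill2} do have a unique trace, but their stable rank is greater than one, as is that of the examples in \cite{toms-indep}. We are not aware of an earlier simple non-elementary AH algebra with stable rank one and a unique trace that is not $\mathcal Z$-stable. We borrow from Villadsen the use of Chern classes and of twisting by line bundles, and from Toms the device of placing the obstruction on a closed subset of a contractible space.

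As in \cite{robert}, the invertible elements of $P(A)$ are invariant under similarity, so $P(A)$ absorbs commutators, and no count of the factors has to be kept. We use this to show that a small corner on which an element vanishes can be reused any number of times.

\begin{theorem}\label{main2}
Let $p_1,\dots,p_N,q$ be pairwise orthogonal projections with sum $1$ in a unital C*-algebra $A$. Suppose that each $p_j$ is equivalent to a subprojection of $q$. Then $p_1Ap_1+\dots+p_NAp_N\subseteq P(A)$.
\end{theorem}

The sum of the $p_j$ may be far larger than $q$. This is what lets positive factorization coexist with the failure of comparison. Theorem \ref{main2} is a counterpart, for positive factors, of the zero divisor arguments that give stable rank one in \cite{rordamUHF,vill1,EHT}. The other ingredient of Theorem \ref{main} is a connecting map, described in Lemma \ref{twist}, that nearly collapses the trace space and yet preserves the ratio of the degree of a nonzero Chern class to the matrix size.

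\section{Proofs of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
If $b$ is positive and $g$ is invertible, then $gbg^{-1}=(gbg^*)(gg^*)^{-1}$ belongs to $P(A)$. Hence, as in \cite{robert}, $P(A)$ contains the commutator $bgb^{-1}g^{-1}$ whenever $b$ is positive and invertible. Let $p,p'$ be orthogonal projections and let $y\in pAp'$. For $b=1+p$ and $g=1+y$ this commutator is $(1+2y)(1-y)=1+y$. Therefore
\begin{equation}\label{unipotent}
1+pAp'\subseteq P(A)\quad\text{for all orthogonal projections }p,p'.
\end{equation}

Now let $x=x_1+\dots+x_N$, with $x_j\in p_jAp_j$. Then $x=y_1\cdots y_N$, where $y_j=x_j+1-p_j-q$. Choose $v_j$ with $v_j^*v_j=p_j$ and $v_jv_j^*\leq q$. Multiplying out from the right, we find
\[
(1-q)(1+x_jv_j^*)(1-p_j)(1+v_j)(1-q)=y_j .
\]
Three of these factors are projections, and the other two belong to $P(A)$ by \eqref{unipotent}. So every $y_j$ is in $P(A)$, and so is $x$.
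\end{proof}

We now set up the topology that we need; see \cite{milnor} for background. Cohomology has rational coefficients. The Chern classes of a complex vector bundle $H$ are denoted by $c_i(H)$, and their sum by $c(H)$. A positive matrix valued function of constant rank on a compact space has a range which is a vector bundle. The normalized trace of a matrix is denoted by $\tr$.

Fix integers $1\leq a<m$. Let $\Phi$ be the flag manifold of tuples $e=(e_1,\dots,e_a)$ of pairwise orthogonal rank one projections in $M_m$. Its dimension is $2am-a^2-a$. Put $e_0=1-e_1-\dots-e_a$. Let $L_1,\dots,L_a$ and $Q$ be the bundles over $\Phi$ given by the ranges of $e_1,\dots,e_a$ and $e_0$. Their direct sum is trivial, so
\begin{equation}\label{whitney}
c(Q)\prod_{j=1}^a\bigl(1+c_1(L_j)\bigr)=1.
\end{equation}
The bundle $Q$ has rank $m-a$, and
\begin{equation}\label{euler}
c_{m-a}(Q)^k\neq 0\quad\text{for }0\leq k\leq a.
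\end{equation}
To see this, note that $Q$ is pulled back from the tautological quotient bundle over the Grassmannian of $a$-planes in $\mathbb C^m$. Any $a$ linearly independent vectors in $\mathbb C^m$ define a section of the $a$-fold direct sum of the quotient bundle. This section vanishes only at their span, and does so transversally. So the $a$-th power of the top Chern class is nonzero on the Grassmannian. The pullback to the flag bundle $\Phi$ is injective on cohomology, and \eqref{euler} follows.

Let $X$ be a contractible compact polyhedron, $Z\subseteq X$ a subpolyhedron, and $x_0\in Z$. Choose a homotopy $\gamma\colon X\times[0,1]\to X$ with $\gamma(x,0)=x_0$ and $\gamma(x,1)=x$. Let $C\Phi$ be the cone obtained from $\Phi\times[0,1]$ by collapsing $\Phi\times\{0\}$ to a point, and set
\[
Y=X^a\times C\Phi,\qquad Z'=Z^a\times\Phi\times\{1\}\subseteq Y.
\]
Then $Y$ is a contractible compact polyhedron and $\dim Y\leq a\dim X+2am$. For $f\in M_r(C(X))$, define a function $\psi(f)\colon Y\to M_r\otimes M_m$ by
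\begin{equation}\label{psi}
\psi(f)(x_1,\dots,x_a,e,t)=f(x_0)\otimes e_0+\sum_{j=1}^a f(\gamma(x_j,t))\otimes e_j .
\end{equation}
At $t=0$ the right side is $f(x_0)\otimes 1$, whatever $e$ is. So $\psi(f)$ is well defined and continuous. For $a=1$, the formula is modelled on the classical map from the suspension of $\mathbb{CP}^{m-1}$ to the unitary group.

\begin{lemma}\label{twist}
The map $\psi\colon M_r(C(X))\to M_{rm}(C(Y))$ is a unital $*$-homomorphism with the following properties.
\begin{enumerate}[(a)]
\item If $f$ is constant, then $\psi(f)=f\otimes 1$. Each value of an arbitrary $f$ is a direct summand of a value of $\psi(f)$.
\item $|\tr\psi(f)(y)-\tr f(x_0)|\leq 2(a/m)\|f\|$ for all $y\in Y$.
\item Let $f$ be a positive element of a matrix algebra over $M_r(C(X))$ that has constant rank on $Z$, with range $H$ there. Then $\psi(f)$ has constant rank on $Z'$. If $c_d(H)\neq0$ and $d\leq a$, then the range $H'$ of $\psi(f)$ over $Z'$ satisfies $c_{dm}(H')\neq 0$.
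\end{enumerate}
\end{lemma}

\begin{proof}
Everything except (c) can be read off from \eqref{psi}. Let $k$ be the rank of $H$, and let $H_j$ be the pullback of $H$ along the $j$-th coordinate of $Z^a$. Since $x_0\in Z$, the rank of $\psi(f)$ on $Z'$ is constantly $km$, and
\[
H'\cong Q^{\oplus k}\oplus\bigoplus_{j=1}^a H_j\otimes L_j .
\]
By the Whitney formula and the splitting principle,
\[
c(H')=c(Q)^k\prod_{j=1}^a\ \sum_{i=0}^k c_i(H_j)\bigl(1+c_1(L_j)\bigr)^{k-i}.
\]
Consider the K\"unneth component of this class in $H^{2d}(Z)^{\otimes a}\otimes H^*(\Phi)$. Only the terms with $i=d$ contribute. By \eqref{whitney}, the component equals
\[
c_d(H)^{\otimes a}\otimes c(Q)^k\prod_{j=1}^a\bigl(1+c_1(L_j)\bigr)^{k-d}=c_d(H)^{\otimes a}\otimes c(Q)^d .
\]
Its part of degree $2da+2d(m-a)=2dm$ is $c_d(H)^{\otimes a}\otimes c_{m-a}(Q)^d$. This is nonzero by \eqref{euler}.
\end{proof}

For the upper bound on the radius of comparison we rely on the following result of Toms.

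\begin{lemma}[{\cite[Section 5]{toms-comp}; see also \cite{BRTTW}}]\label{fromtoms}
Let $A$ be a simple inductive limit of algebras $A_n=\bigoplus_{v\in V_n}M_{r_v}(C(X_v))$, with $V_n$ finite, $X_v$ compact polyhedra, and unital injective connecting maps. Then
\[
\rc(A)\leq\liminf_{n}\ \max_{v\in V_n}\frac{\dim X_v}{2r_v}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The construction.} Put $\kappa_n=\min(\kappa,n)$. Fix an increasing sequence of unital finite dimensional subalgebras of $D$ with dense union. We shall choose a subsequence
\[
D_n=\bigoplus_{v\in V_n}M_{r_v},\qquad r_v\geq 2^n\text{ for }v\in V_n .
\]
For $v\in V_n$ and $w\in V_{n+1}$, let $\mu_{wv}$ be the multiplicity of $M_{r_v}$ in $M_{r_w}$, so that $r_w=\sum_v\mu_{wv}r_v$. As $D$ is simple and infinite dimensional, all the $\mu_{wv}$ can be made as large as we wish once $D_n$ has been chosen. At the same time we shall choose contractible compact polyhedra $X_v$, subpolyhedra $Z_v\subseteq X_v$, points $x_v\in Z_v$, and maps $\phi_n\colon A_n\to A_{n+1}$, where
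\[
A_n=\bigoplus_{v\in V_n}M_{r_v}(C(X_v)).
\]
We view $D_n$ as the constant functions in $A_n$. To begin, choose $D_1$ with all $r_v\geq2$, and let $X_v$ be a point for $v\in V_1$.

Suppose that stage $n$ has been built. For $v\in V_n$, put $a_v=\lceil\kappa_nr_v\rceil$. Choose an integer $m=m_n$ such that
\begin{equation}\label{choosem}
m\geq 2^na_v(1+\dim X_v)\quad\text{for all }v\in V_n,
\end{equation}
and put $s=m\max_{v\in V_n}r_v$. Applying \eqref{psi} to $X_v,Z_v,x_v,a_v,m$, we get spaces $Z_v'\subseteq Y_v$ and a map $\psi_v\colon M_{r_v}(C(X_v))\to M_{r_vm}(C(Y_v))$.

Fix a dense sequence in $A_n$. Let $G_n\subseteq A_n$ be the finite set of images of the first $n$ terms of the sequences fixed in $A_1,\dots,A_n$. By compactness, there are finite sets $F_v\subseteq Y_v$ such that for each $y\in Y_v$ there is $y'\in F_v$ with
\begin{equation}\label{net}
\|\psi_v(f_v)(y)-\psi_v(f_v)(y')\|<1/n\quad\text{for all }f\in G_n .
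\end{equation}
Next, choose $D_{n+1}$ so that $\mu_{wv}\geq 2^nm(s|F_v|+1)$ for all $v$ and $w$. Write
\[
\mu_{wv}=m(N_{wv}+s|F_v|)+\nu_{wv},\qquad 0\leq\nu_{wv}<m,
\]
with $N_{wv}$ and $\nu_{wv}$ integers. Then
\begin{equation}\label{bulk}
(1-2^{-n})\mu_{wv}\leq mN_{wv}\leq\mu_{wv}.
\end{equation}
For $w\in V_{n+1}$, set
\[
X_w=\prod_{v\in V_n}Y_v^{N_{wv}},\qquad Z_w=\prod_{v\in V_n}(Z_v')^{N_{wv}},
\]
and pick any $x_w\in Z_w$. For $f\in A_n$, the value of $\phi_n(f)_w$ at the point $(y_{v,i})\in X_w$ is defined to be the block diagonal matrix that has, for each $v\in V_n$, the following blocks:
\begin{enumerate}[(B1)]
\item $\psi_v(f_v)(y_{v,i})$, for $i=1,\dots,N_{wv}$;
\item $\psi_v(f_v)(y)\otimes 1_s$, for $y\in F_v$;
\item $f_v(x_v)\otimes 1_{\nu_{wv}}$.
\end{enumerate}
The sizes add up to $r_w$. By Lemma \ref{twist}(a), the map $\phi_n$ is injective and sends $D_n$ into $D_{n+1}$ with multiplicities $\mu_{wv}$. After a change of matrix units in $D_{n+1}$, we may assume that it extends the given inclusion of $D_n$ in $D_{n+1}$.

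Let $A$ be the inductive limit. We regard the $A_n$ as subalgebras of $A$. Then $D$ is a unital subalgebra of $A$, and the sets $G_n$ increase and have dense union.

\emph{Simplicity.} A nonzero closed ideal of $A$ contains an element $f$ of norm one from some $A_n$. Increasing $n$, we may assume that $n>2$ and that $\|f-f'\|<1/4$ for some $f'\in G_n$. For some $v$, the function $\psi_v(f'_v)$ has norm greater than $3/4$. By \eqref{net}, there is $y\in F_v$ with $\|\psi_v(f_v)(y)\|>1/2-1/n>0$. Because of the blocks (B2), $\phi_n(f)$ is nonzero at every point of every $X_w$. It therefore generates $A_{n+1}$ as an ideal, and $A$ is simple.

\emph{Proof of} (i). The spaces $X_v$ are contractible. So the inclusion of $D_n$ in $A_n$ induces isomorphisms of the Murray--von Neumann semigroups and of the $K_1$-groups. The same is then true of the inclusion of $D$ in $A$.

For $f\in A_n$, put $\bar f=(f_v(x_v))_v\in D_n$. By Lemma \ref{twist}(b) and \eqref{choosem}, the normalized trace of $\phi_n(f-\bar f)$ has modulus at most $2^{1-n}\|f\|$ at every point. Tracial states on $A_{n+1}$ are averages of normalized traces at points. Hence
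\begin{equation}\label{traces}
|\tau(f)-\tau(\bar f)|\leq 2^{1-n}\|f\|\quad\text{for all }f\in A_n\text{ and }\tau\in T(A).
\end{equation}
Applying this to a fixed $f$ and letting $n\to\infty$, we see that $\tau$ is determined by its restriction to $D$. Conversely, let $\sigma\in T(D)$. Extend the tracial state $f\mapsto\sigma(\bar f)$ of $A_n$ to a state $\sigma_n$ of $A$. Any weak* cluster point of $(\sigma_n)_n$ is a tracial state that extends $\sigma$. So restriction is an affine homeomorphism from $T(A)$ onto $T(D)$. The pairings with $K_0$ correspond, since all these maps are induced by one inclusion.

\emph{Proof of} (ii). We first show that every noninvertible $x\in A$ belongs to $\overline{P(A)}$. Given $\varepsilon>0$, choose $n>1/\varepsilon$ and $f\in G_n$ with $\|x-f\|<\varepsilon$. Some value of some $f_v$ has least singular value below $\varepsilon$. Otherwise $f$ would have an inverse of norm at most $1/\varepsilon$, and $x$ would be invertible. By Lemma \ref{twist}(a) and \eqref{net}, there is $y\in F_v$ such that $\psi_v(f_v)(y)$ lies within $2\varepsilon$ of a singular matrix $b$. In each summand of $\phi_n(f)$, replace the block $\psi_v(f_v)(y)\otimes1_s$ by $b\otimes 1_s$. This gives $z\in A_{n+1}$ with $\|z-x\|<3\varepsilon$. It suffices to show that each component $z_w$ is a product of positive elements of $M_{r_w}(C(X_w))$.

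By Gaussian elimination, $b=ub'u'$, where $b'$ is diagonal and $u,u'$ are products of elementary matrices $1+\zeta E_{ik}$ with $i\neq k$. In view of \eqref{unipotent}, we may thus assume that $b$ is diagonal. Split the block $b\otimes 1_s$ into scalar blocks of size $s$. At least one of them is zero; let $q$ be the corresponding projection. Split each of the other blocks of type (B2) into its $s$ identical summands. Now $z_w$ is block diagonal with respect to constant projections of rank at most $s$, and it vanishes on the constant projection $q$ of rank $s$. By Theorem \ref{main2}, it is a product of positive elements.

Positive elements are limits of invertible ones, so $\overline{P(A)}$ is contained in the closure of the invertible elements. Hence $A$ has stable rank one. By (i), $K_1(A)=0$. Also by (i), the image of $K_0(A)$ is dense in $\mathrm{Aff}(T(A))$, because the function on $T(D)$ defined by a selfadjoint element of $D_n$ is within $\max_v r_v^{-1}\leq2^{-n}$ of the image of $K_0(D_n)$. Being simple and infinite dimensional, $A$ has no nonzero finite dimensional representation. By \cite[Theorem 1]{robert}, it has the APFP.

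\emph{Proof of} (iii). By \eqref{choosem}, for $v\in V_n$ we have
\[
\dim Y_v\leq m(1+2a_v)\leq m(2\kappa_nr_v+3).
\]
With \eqref{bulk}, this gives $\dim X_w\leq(2\kappa_n+3\cdot2^{-n})r_w$ for $w\in V_{n+1}$. So $\rc(A)\leq\kappa$ by Lemma \ref{fromtoms}.

For the remaining assertions, fix $n$ so large that $\kappa_n>2^{-n}$, and put
\[
\alpha_n=(\kappa_n-2^{-n})(1-2^{-n})^2,\qquad \beta_n=\alpha_n\prod_{i>n}(1-2^{-i}).
\]
Then $0<\kappa_n-\beta_n\leq(3n+1)2^{-n}$. We shall find a positive contraction $h\in M_n(A)$ such that, for all $\tau\in T(A)$,
\begin{align}
&\tau(h)\geq\beta_n-n2^{-n},\label{large}\\
&\tau(p)\leq\kappa_n-\beta_n\quad\text{for every projection }p\precsim h.\label{small}
\end{align}

For $v\in V_n$, let $k_v=\lfloor\kappa_nr_v\rfloor$, and choose a projection $g_v\in M_n\otimes M_{r_v}$ of rank $k_v$. Define a function $h_v\colon Y_v\to M_n\otimes M_{r_v}\otimes M_m$ by
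\[
h_v(x_1,\dots,x_{a_v},e,t)=t\,g_v\otimes e_0 .
\]
Let $h\in M_n(A_{n+1})$ have the entries $h_v(y_{v,i})$ in the positions (B1), and zero elsewhere. For $w\in V_{n+1}$, put
\[
d_w=\sum_{v\in V_n}N_{wv}k_v(m-a_v).
\]
The rank of $h_w$ is at most $d_w$ on $X_w$, and on $Z_w$ the function $h_w$ is a projection of rank $d_w$. Its range over $Z_w$ is a direct sum of bundles $Q^{\oplus k_v}$, pulled back from different factors. Since $k_v\leq a_v$, the $d_w$-th Chern class of this range is nonzero, by \eqref{euler} and the K\"unneth formula. Moreover, \eqref{choosem}, \eqref{bulk} and $r_v\geq2^n$ give
\[
\alpha_nr_w\leq d_w\leq\kappa_nr_w .
\]
As $x_w\in Z_w$, we get $\tau(\bar h)\geq\alpha_n\geq\beta_n$, where $\bar h$ is formed entrywise at stage $n+1$. Applying \eqref{traces} at that stage to the $n$ diagonal entries of $h$, we obtain \eqref{large}.

We claim that for each $j>n$ and $w\in V_j$, the component $h_w$ of $h\in M_n(A_j)$ has these properties:
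\begin{itemize}
\item its rank is at most $\kappa_nr_w$ on $X_w$, and is constant on $Z_w$;
\item its range $H_w$ over $Z_w$ satisfies $c_{d_w}(H_w)\neq0$ for some integer $d_w$ with
\[
d_w\geq\alpha_nr_w\prod_{n<i<j}(1-2^{-i}).
\]
\end{itemize}
We have just checked this for $j=n+1$. Assume it for $j$. The bound on the rank passes to stage $j+1$ by the form of $\phi_j$. For $v\in V_j$ we have
\[
d_v\leq\rank H_v\leq\kappa_nr_v\leq a_v .
\]
So, by Lemma \ref{twist}(c), the image of the $v$-th component of $h$ under $\psi_v$ has constant rank on $Z_v'$, and its range $H_v'$ there has a nonzero Chern class of index $m_jd_v$. The blocks (B2) and (B3) are constant. Hence, for $w\in V_{j+1}$, the rank of $h_w$ is constant on $Z_w$, and $H_w$ is the direct sum of a trivial bundle and of the pullbacks of the $H_v'$ from the different factors of $Z_w$. By the K\"unneth formula, $c_{d_w}(H_w)\neq0$ for $d_w=\sum_vN_{wv}m_jd_v$. By \eqref{bulk}, $d_w\geq(1-2^{-j})\sum_v\mu_{wv}d_v$. This proves the claim.

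Now let $p\precsim h$ be a projection. Replacing $p$ by an equivalent projection, we may assume that $p\in M_\infty(A_j)$ and that $\|zhz^*-p\|<1$ for some $j>n$ and $z\in M_\infty(A_j)$. Then, at every point, $hz^*$ is injective on the range of $p$. For $w\in V_j$, the range of $p_w$ is a trivial bundle, because $X_w$ is contractible. So $H_w$ has a trivial direct summand of the same rank as $p_w$. Since $c_{d_w}(H_w)\neq0$, the complementary summand has rank at least $d_w$. Therefore
\[
\rank p_w\leq\rank H_w-d_w\leq(\kappa_n-\beta_n)r_w\quad\text{for all }w\in V_j,
\]
and \eqref{small} follows.

If $A$ had real rank zero, then $\overline{hM_n(A)h}$ would have an approximate unit of projections. By \eqref{small}, we would get $\tau(h)\leq\kappa_n-\beta_n$. For large $n$ this contradicts \eqref{large}, since $\beta_n\to\kappa$ and $\kappa_n-\beta_n\to0$. So $A$ has real rank one.

Finally, let $0<\varepsilon<1/2$ and take $n$ so large that $\kappa_n-\beta_n<\varepsilon$. For large $j$, there is a projection $p\in D_j$ whose normalized rank lies between $\varepsilon$ and $2\varepsilon$ in every summand. By \eqref{small}, $p\not\precsim h$. On the other hand, by \eqref{large},
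\[
d_\tau(h)-d_\tau(p)\geq\beta_n-n2^{-n}-2\varepsilon\quad\text{for all }\tau\in T(A).
\]
Thus $\rc(A)\geq\beta_n-n2^{-n}-2\varepsilon$. Letting $n\to\infty$ and then $\varepsilon\to0$, we conclude that $\rc(A)\geq\kappa$.
\end{proof}

In these examples, real rank zero and strict comparison fail for the same reason, namely \eqref{large} and \eqref{small}. The construction therefore does not decide whether a simple AH algebra of real rank zero must have strict comparison. We also leave aside whether the number of positive factors in our approximations can be bounded.

\end{document}
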